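\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{examples}{Examples}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{{\rm loc}}
\numberwithin{equation}{section}

\begin{document}

\title{Stochastic heat equations, critical drifts and collapse of strings}
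\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve systems of stochastic heat equations with space-time white noise, on the circle and on the line, for drifts that are as singular as scaling allows. The drift is small in a critical Morrey class that requires little more than local integrability and contains $\kappa u|u|^{-4}$ in dimensions four and higher. We prove gradient bounds for the Kolmogorov equation, weak existence and conditional uniqueness in law, and we show that existence fails without smallness. For subcritical drifts, such as the Coulomb force, uniqueness is unconditional. In the scalar case the solutions are strong.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the system of stochastic heat equations
\begin{equation}\label{she}
\partial_t u=\partial_x^2u+b(t,x,u)+\dot W,\qquad u(0,\cdot)=\phi .
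\end{equation}
Here $u(t,x)\in\R^d$, $d\ge1$, the variable $x$ runs over $D=\T:=\R/2\pi\mathbb Z$ or $D=\R$, and the components of $\dot W$ are independent space-time white noises. The drift $b(t,x,v)$, $v\in\R^d$, is an unbounded Borel vector field. No sign, monotonicity or gradient structure is assumed.

The substitution $u\mapsto r^{-1}u(r^4t,r^2x)$ preserves the linear equation and replaces the drift by
\begin{equation}\label{scaling}
r^3b(r^4t,r^2x,rv).
\end{equation}
A singularity $|b|\sim|v|^{-\alpha}$ is therefore critical when $\alpha=3$. The existing theory for general drifts, in particular the uniqueness theorem of Butkovsky and Mytnik \cite{BM}, stops at $\alpha=\frac32$. Our aim is to prove well-posedness up to and including the critical exponent.

Drifts in the missing range occur naturally. Equation \eqref{she} describes a random string in $\R^d$ moving in the force field $b$ \cite{F}. When $b$ is a gradient, it is the Langevin dynamics of the Feynman-Kac measure of a Schr\"odinger operator, and equations of this kind are used in path sampling \cite{HSV}. The Coulomb potential gives $\alpha=2$, and the inverse-square potential gives $\alpha=3$.

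Our starting point is the work of Kinzebulatov and Yue \cite{KY} on $\alpha$-stable SDEs. They exploit the fact that the drift enters the Duhamel formula for the Kolmogorov equation only to the first power. By an Adams-type inequality in $L^p$ with $p$ large, a critical Morrey bound on $|b|^{q}$, for any $q>1$, then makes the drift a small perturbation. We carry this idea over to the infinite-dimensional Kolmogorov equation of \eqref{she}. We assume that
\begin{equation}\label{small}
\|b\|_{q,R}\ \text{ is sufficiently small, for some $q>1$ and some $0<R\le1$.}
\end{equation}

\begin{definition*}
Put $Q_r(t,x):=\,]t,t+r^4]\,\times\,]x-r^2,x+r^2]$. The Morrey norm of $b$ at scales below $R$ is
$$
\|b\|_{q,R}:=\sup_{0<r\le R,\ t\ge0,\ x\in D}r^3\biggl(\fint_{Q_r(t,x)}\sup_{z\in\R^d}\fint_{B_r(z)}|b(s,y,v)|^q\,dv\,ds\,dy\biggr)^{\frac1q}.
$$
\end{definition*}

The scaling \eqref{scaling} only changes $R$. A bounded part of the drift is harmless, since $\|b\|_{q,R}\le R^3\|b\|_\infty$.

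\begin{examples} In all these examples $q$ is close to $1$.

1.~If $d\ge4$ and $\kappa$ is small, then \eqref{small} holds for the Hardy drift
\begin{equation}\label{hardy}
b(v)=\pm\kappa\frac{v}{|v|^4}.
\end{equation}
It also holds for every $b=b(v)$ with small norm in the weak space $L^{d/3,\infty}(\R^d)$.

2.~It holds for $b=b(v)\in L^{p_v}(\R^d)$ of any size, provided that $p_v>1$ and $d/p_v\le3$. Indeed, $\|b\|_{q,R}\le CR^{3-d/p_v}\sup_z\|b\|_{L^{p_v}(B_R(z))}\to0$ as $R\downarrow0$.

3.~It holds for $b\in L^{p_t}_tL^{p_x}_xL^{p_v}_v$ of any size, with exponents in $]1,\infty[$, under the Ladyzhenskaya-Prodi-Serrin type condition
\begin{equation}\label{lps}
\varkappa:=3-\frac4{p_t}-\frac2{p_x}-\frac d{p_v}\ge0 .
\end{equation}
By H\"older's inequality, $\|b\|_{q,R}$ is at most $CR^\varkappa$ times the mixed norm. If $\varkappa=0$, apply this to $b\one_{\{|b|>n\}}$ with $n$ large.

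4.~It holds if $|b(t,x,v)|\le\kappa|t-t_0|^{-3/4}$ with $\kappa$ small. Drifts that are singular along the collision planes of several strings are discussed in Section \ref{string_sect}.
\end{examples}

The following is a summary of Theorem \ref{thm1}.

\begin{theorem*}
Assume \eqref{small}.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every initial function in a weighted $L^1$ space, \eqref{she} has a weak solution for which $b(t,x,u)$ is integrable to a power $q_0$ slightly larger than $1$. It is unique in law among such solutions, and it is a Markov process. If $d=1$, it is strong.
\item If $b$ is subcritical, for instance if $\varkappa>0$ in \eqref{lps}, then it is unique in law among all weak solutions.
\end{enumerate}
\end{theorem*}

\begin{example}[Counterexample to weak existence]\label{counter_ex}
Let $D=\T$, $\phi=0$ and
\begin{equation}\label{counter_b}
b(v)=-\kappa\frac v{|v|^4}\one_{\{0<|v|\le1\}} .
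\end{equation}
If $\kappa\ge\kappa_0(d)$, then \eqref{she} has no weak solution on the time interval $[0,1]$. The attraction collapses the string to the origin on a fractal set of points $(t,x)$ that is too large for $b(u)$ to be integrable. The proof is in Appendix \ref{counter_app}. Thus, for $d\ge4$, the smallness in \eqref{small} cannot be dropped, and $L^{d/3}(\R^d)$ cannot be replaced by $L^{p_v}(\R^d)$ with any $p_v<d/3$.
\end{example}

\subsection{Literature}
1.~Gy\"ongy and Pardoux \cite{GP1,GP2} proved strong well-posedness of the scalar equation on an interval, for drifts that are bounded or integrable to suitable powers larger than $2$. On $\T$, Girsanov's theorem also applies to systems, as long as $\iint|b(u)|^2$ can be controlled. This excludes our main examples. The Coulomb force is not in $L^2_{\loc}(\R^3)$. For \eqref{hardy}, in every dimension, the solution $Z$ of the linear equation with $Z_0=0$ has $\E|b(Z(t,x))|^2\ge ct^{-3/2}$.

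2.~Bounebache and Zambotti \cite{BZ} constructed solutions with measure drift using Dirichlet forms. For the scalar equation, Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} proved strong well-posedness for finite measures and for $b$ in the Besov space $C^{-\alpha}$, $\alpha<1$, and weak existence for $\alpha<\frac32$. The closest earlier result is due to Butkovsky and Mytnik \cite{BM}: on a bounded interval, uniqueness in law holds for $\alpha<\frac32$, in a class of solutions defined by moment bounds. These works allow distributions, which we do not. In their scale, however, the Coulomb force has regularity $-2$ and \eqref{hardy} has regularity $-3$.

3.~The exponent $3$ is known from non-negative solutions of the scalar equation with the repulsive drift $u^{-\alpha}$, which is monotone; see Mueller-Pardoux \cite{MP} and Zambotti \cite{Z}. The results \cite{DFPR,ABGS} on equations in Hilbert spaces concern drifts that are bounded maps of the state space. We know of no earlier well-posedness theorem for \eqref{she} that covers general drifts of the size \eqref{hardy}.

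4.~For SDEs, critical drifts are treated by R\"ockner-Zhao \cite{RZ} and Krylov \cite{Kr}. Morrey classes with $q$ close to $1$ are treated by Kinzebulatov \cite{Ki} for Brownian noise, in \cite{KY} for stable noise, and by Jabir-Kinzebulatov-Yue \cite{JKY} for kinetic equations.

5.~At a fixed point $x$, the solution of \eqref{she} resembles a fractional Brownian motion with Hurst parameter $\frac14$. For SDEs driven by this noise, Butkovsky, L\^e and Mytnik \cite{BLM} proved weak existence for $b\in L^{p_v}(\R^d)$, $d/p_v<3$, and gave a counterexample for $d/p_v>3$. Butkovsky, L\^e and Matsuda \cite{BLMa} proved strong well-posedness for subcritical drifts under the additional conditions needed for Girsanov's theorem.

\subsection{Proofs}
The analysis in \cite{KY} takes place in $L^p(\R^{1+d})$ and ends with a Sobolev embedding. Our state space has neither a Lebesgue measure nor such an embedding. Moreover, the drift acts at all points $x$ at once, so a perturbation made at one point must be kept from spreading. The proof has three components.

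\begin{enumerate}
\item[--] A Krylov-type bound, and an Adams-type inequality derived from it (Section \ref{adams_sect}). The role of $L^p(\R^{1+d})$ is played by a Morrey space of functions of $(t,x,\phi)$, defined by averaging along the solution. The summation over scales is modelled on Hedberg \cite{H} and Adams \cite{A}. The Krylov-type bound iterates the device of switching off the drift shortly before the time of observation, cf.\ \cite{FP,DR} and the sewing arguments of \cite{BLM}.

\smallskip

\item[--] A localized Duhamel formula (Section \ref{loc_sect}). We shift the solution by a smooth bump supported in one box $Q_r$. The shift can be charged either to the noise or to the drift. Comparing the two expressions bounds the gradient of the solution of the Kolmogorov equation by a potential of itself, with no derivative falling on $b$. Steering a solution and paying by a change of measure is also the basis of \cite{KS,BM}. Here only a deterministic bump is paid for in this way, and the error in the drift is charged in $L^1$. The form of the estimate is reminiscent of \cite{DM}.

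\smallskip

\item[--] Truncation (Section \ref{proof1_sect}). If the drift is truncated at level $n$, the gradient is bounded by a small power of $n$. The truncation error is of order $n^{1-q_0}$, so the product tends to zero.
\end{enumerate}

\subsection{Notations}
\begin{enumerate}[label=(\alph*)]
\item We fix $T>0$ and $1<q_0<q<\frac43$. The restriction $q<\frac43$ costs nothing, since $\|b\|_{q,R}$ increases with $q$. Put
$$
\theta:=\frac q{q_0},\qquad p:=\frac{2q_0}{q_0-1},\qquad R_j:=2^{-j}R .
$$
Conjugate exponents are denoted by $p'$, $\theta'$. Unless indicated otherwise, constants $C$ depend only on $d,q,q_0$.

\item Functions on $\T$ are identified with periodic functions on $\R$. We write $S_t$ for the convolution with $G_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$, and $G^D_t$ for the heat kernel on $D$. Then
\begin{equation}\label{variance}
C^{-1}t^{-\frac12}\le\|G^D_t\|^2_{L^2(D)}\le Ct^{-\frac12},\qquad 0<t\le1 .
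\end{equation}
Put $Z(t,x):=\int_0^t\int_DG^D_{t-s}(x-y)W(ds,dy)$.

\item Let $\rho:=1$ on $\T$ and $\rho(x):=e^{-|x|}$ on $\R$, so that $S_t\rho\le2e^t\rho$. The state space is $\X:=L^1(D,\rho\,dx;\R^d)$. We write $u_s:=u(s,\cdot)$, and $b(u)$ for the field $(s,y)\mapsto b(s,y,u(s,y))$.

\item Convolution in the variable $v$ is denoted by $\star$, and $\Gamma_a$ is the centred Gaussian density on $\R^d$ with covariance $aI$. For $f\ge0$ put $[f]_r:=\sup_z\fint_{B_r(z)}f\,dv$. The Poisson kernel $k_r(v):=c_d\,r(r^2+|v|^2)^{-\frac{d+1}2}$ is a probability density. For $0<r'\le r$ it satisfies
\begin{equation}\label{poisson}
\begin{gathered}
k_r(v+a)\le\Bigl(1+\frac{|a|}r\Bigr)^{d+1}k_r(v),\qquad k_{r'}\le\Bigl(\frac r{r'}\Bigr)^dk_r,\\
k_{r'}\star k_r=k_{r+r'}\le2k_r,\qquad k_r\star f\le C[f]_r .
\end{gathered}
\end{equation}

\item A weak solution of \eqref{she} with $\phi\in\X$ is a pair $(u,W)$ on a filtered probability space with the following properties. The noise $W$ is an $\F_t$-white noise, $u$ is adapted, $u(t,x)-S_t\phi(x)$ is continuous on $[0,T]\times D$, and a.s.
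$$
\int_0^T\!\!\int_D|b(u)|\rho\,dx\,dt<\infty,\qquad u_t=S_t\phi+\int_0^tS_{t-s}b(u)_s\,ds+Z_t\quad\text{in $\X$},\quad t\le T .
$$
Laws and convergence in law refer to $u-S_\cdot\phi$, in $C([0,T]\times D,\R^d)$ with the locally uniform topology.

\item We call a drift \emph{Lipschitz} if it is bounded, Borel and uniformly Lipschitz in $v$. We call it \emph{smooth} if, in addition, it has bounded second derivatives in $v$. For a Lipschitz drift, Picard iteration in $\X$ solves \eqref{she} path by path, from any initial time $t$ and any $\phi\in\X$. This remains true if a forcing $f\in L^1_{\loc}(\R_+,\X)$ is added. For $f=0$ the solution is a Markov process. We denote it by $u$, and its expectation by $\E_{t,\phi}$.
\end{enumerate}

\section{Main results}

\begin{theorem}[SPDE theory]\label{thm1}
Let $d\ge1$, $1<q_0<q<\frac43$, and let $D=\T$ or $D=\R$. There is a constant $c=c(d,q,q_0)>0$ with the following property. Assume that the Borel vector field $b:\R_+\times D\times\R^d\to\R^d$ satisfies
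\begin{equation}\label{H}\tag{$\mathbf H$}
\|b\|_{q,R}\le c\quad\text{for some }0<R\le1 .
\end{equation}
Then the following hold for all $T>0$ and $\phi\in\X$.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(Weak existence)} Equation \eqref{she} has a weak solution with
\begin{equation}\label{moment}
\sup_{x\in D}\E\int_0^T\!\!\int_x^{x+1}|b(u)|^{q_0}\,dy\,ds<\infty .
\end{equation}

\item {\rm(Conditional weak uniqueness)} All weak solutions such that
\begin{equation}\label{class}
\int_0^T\!\!\int_D|b(u)|^{q_0}\rho\,dy\,ds<\infty\quad\text{a.s.}
\end{equation}
have the same law, and they are Markov processes in $\X$. If $b_n$ are Lipschitz drifts with
\begin{equation}\label{admissible}
\sup_n\|b_n\|_{q,R}\le2c,\qquad b_n\to b\ \text{ in }L^q_{\loc}(\R_+\times D\times\R^d),
\end{equation}
then the laws of the corresponding solutions converge to this law.

\item {\rm(Unconditional weak uniqueness)} If $\|b\|_{q,r}=O(r^\varkappa)$ as $r\downarrow0$ for some $\varkappa>0$, then all weak solutions have the same law.

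\item {\rm(Strong solutions)} If $d=1$, then all weak solutions satisfying \eqref{class} are given by one and the same adapted functional of $W$. In particular, they are strong and pathwise unique.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{class} involves no moments. If $\|b\|_{q,R}\to0$ as $R\downarrow0$, as for $b\in L^{d/3}$ or under \eqref{lps}, then $q_0$ may be taken arbitrarily close to $1$. We do not prove that \eqref{class} can be removed for critical drifts, and we do not treat $q=1$.
\end{remark}

We regularize $b$ by
\begin{equation}\label{b_nl}
b_{n,l}:=\eta_l\star\bigl(b\one_{\{|b|\le n\}}\bigr),
\end{equation}
where $\eta_l$ is a standard mollifier on $\R^d$ of radius $1/l$. These drifts are smooth and $|b_{n,l}|\le n$. By Jensen's inequality, $\|b_{n,l}\|_{q,r}\le\|b\|_{q,r}$ for all $r$. Under \eqref{H} the sequence $b_{n,n}$ satisfies \eqref{admissible}.

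The second theorem concerns the Kolmogorov backward equation with a smooth drift $b$. Fix $h\in C_c^\infty(]0,T[\times D,\R^d)$ and put
$$
e_{t,s}(u):=\exp\Bigl(\ii\int_t^s\!\!\int_Dh\cdot u\Bigr),\qquad e_t:=e_{t,\infty},\qquad U(t,\phi):=\E_{t,\phi}\,e_t(u).
$$
For a bounded Borel matrix field $\mathsf B(s,y)$, let $\Phi=\Phi[\mathsf B]$ be the bounded solution of
\begin{equation}\label{adjoint}
\Phi_s=\int_s^TS_{\tau-s}\bigl(h_\tau+\mathsf B_\tau^\top\Phi_\tau\bigr)d\tau\quad(s\le T),\qquad\Phi_s=0\quad(s\ge T).
\end{equation}
Define
$$
V(t,x,\phi):=\ii\,\E_{t,\phi}\bigl[e_t(u)\,\Phi[\nabla_vb(u)](t,x)\bigr]\in\mathbb C^d .
$$
This is the gradient of $U(t,\phi)$ with respect to $\phi(x)$, in the sense of Lemma \ref{duhamel_lem}. For a Borel function $F(t,x,\phi)$ put
\begin{gather*}
M_rF(t,x,\phi):=\sup_{\zeta\in C(\R_+,\X)}\biggl(\E_{t,\phi}\fint_{Q_r(t,x)}|F(s,y,u_s+\zeta_s)|^p\,ds\,dy\biggr)^{\frac1p},\\
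\|F\|_{\mathcal M_\gamma}:=\sup_{0<r\le R_1}\ \sup_{t,x,\phi}\ r^\gamma M_rF(t,x,\phi),
\end{gather*}
where the shifts $\zeta$ are deterministic.

\begin{theorem}[Gradient bounds]\label{thm2}
For every $0<\gamma\le\frac1p$ there is $\delta_*=\delta_*(d,q,q_0,\gamma)\in\,]0,1]$ such that the following hold for all smooth drifts with $\|b\|_{q,R}\le\delta_*$, $R\le1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\|V/\rho\|_{\mathcal M_\gamma}\le K$.
\item For all $t,x,\phi$,
\begin{equation}\label{grad1}
|V(t,x,\phi)|\le K\rho(x)\Bigl(1+\sum_{j\ge1}R_j^{-\gamma}\|b\|_{q,R_j}^{1/2}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{grad2}
|V(t,x,\phi)|\le K\rho(x)\bigl(1+\|b\|_\infty\bigr)^{\gamma/3}.
\end{equation}
\end{enumerate}
The constants $K$ depend only on $d,q,q_0,\gamma,R,T$ and $h$.
\end{theorem}

\section{Some applications to systems of strings}\label{string_sect}

Consider $N$ strings $u^1,\dots,u^N$ in $\R^d$ with pair interactions:
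\begin{equation}\label{strings}
\partial_tu^i=\partial_x^2u^i+\sum_{j\ne i}\mathsf K_{ij}(u^i-u^j)+\dot W^i,\qquad i=1,\dots,N .
\end{equation}

\begin{theorem}\label{thm3}
Let $\mathsf K_{ij}:\R^d\to\R^d$ be Borel, with $|\mathsf K_{ij}(v)|\le\kappa|v|^{-\alpha}$ for $v\ne0$. Let the initial positions of the strings be arbitrary elements of $\X$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $0<\alpha<\min\{3,d\}$, then for all $\kappa$ and $N$ system \eqref{strings} has a weak solution, and it is unique in law.
\item If $\alpha=3<d$ and $\kappa\le\kappa(d,N)$, then \eqref{strings} has a weak solution satisfying \eqref{class} with $q_0=\frac98$, and it is unique in law among such solutions.
\end{enumerate}
\end{theorem}

Assertion (i) includes the Coulomb forces $\mathsf K_{ij}(v)=c_ic_jv|v|^{-3}$ in $\R^3$, with charges $c_i$ of any size and sign. So the path-space Langevin dynamics of a Coulomb system is weakly well posed, even if all the strings coincide initially. In (ii) the admissible $\kappa$ depends on $N$.

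\section{Krylov and Adams from Morrey}\label{adams_sect}

The size of the drift seen at scale $r$ from the state $\phi$ will be measured by
$$
\beta_r(t,x,\phi):=r^3\biggl(\fint_{Q_r(t,x)}\bigl(k_{(s-t)^{1/4}}\star|b|^q\bigr)\bigl(s,y,S_{s-t}\phi(y)\bigr)\,ds\,dy\biggr)^{\frac1q}.
$$

\begin{lemma}\label{slab_lem}
For $r\le1$,
$$
\fint_{Q_r(t,x)}[|b|^q]_{(s-t)^{1/4}}(s,y)\,ds\,dy\le Cr^{-3q}\|b\|^q_{q,r},\qquad\beta_r\le C\|b\|_{q,r}.
$$
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r$. If $r_{j+1}^4<s-t\le r_j^4$, the integrand is at most $2^d[|b|^q]_{r_j}$. This part of $Q_r(t,x)$ is covered by $4^j$ boxes $Q_{r_j}(t,\cdot)$, of total area $16^{-j}|Q_r|$. The average is thus at most $2^d\|b\|_{q,r}^q\sum_j16^{-j}r_j^{-3q}$, and the series converges because $3q<4$. The second bound follows from the first and \eqref{poisson}.
\end{proof}

\begin{proposition}[Krylov-type bounds]\label{prop1}
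There is $\delta_0=\delta_0(d,q,q_0)\in\,]0,1]$ such that the following hold for every Lipschitz drift with $\|b\|_{q,R}\le\delta_0$, $R\le1$, and all $t\ge0$, $\phi\in\X$, $x,y\in D$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Put $A_{\sigma,s}(y):=\int_\sigma^sS_{s-\tau}|b(u)_\tau|(y)\,d\tau$. For $t\le\sigma\le s\le\sigma+R^4$ and $n\in\mathbb N$,
$$\E_{t,\phi}A_{\sigma,s}(y)^n\le n!\,C^n(s-\sigma)^{\frac n4}.$$
\item For $t\le\sigma<s\le t+R^4$ and $v\in\R^d$,
$$
\E_{t,\phi}\,k_{(s-\sigma)^{1/4}}\bigl(v-S_{s-\sigma}u_\sigma(y)\bigr)\le C\Bigl(\frac{s-t}{s-\sigma}\Bigr)^{\frac{\theta-1}4}k_{(s-t)^{1/4}}\bigl(v-S_{s-t}\phi(y)\bigr).
$$
\item For $r\le R$ and every Borel $f=f(s,y,v)\ge0$,
$$
\E_{t,\phi}\fint_{Q_r(t,x)}f(u)\le C\biggl(\fint_{Q_r(t,x)}\bigl(k_{(s-t)^{1/4}}\star f^\theta\bigr)\bigl(s,y,S_{s-t}\phi(y)\bigr)\,ds\,dy\biggr)^{\frac1\theta}.
$$
\end{enumerate}
\end{proposition}

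\begin{proof}
Put
$$
\mu(L):=\sup_{r\le L}\ \sup_{t,x,\phi}\ r^3\,\E_{t,\phi}\fint_{Q_r(t,x)}|b(u)| .
$$
In Steps 1--4 we assume that $L\le R$ and $\mu(L)\le\mu_0$, where $\mu_0=\mu_0(d,\theta)\le1$ is chosen in Step 2. We prove (i)--(iii) with $L$ in place of $R$, with constants independent of $L$. Step 5 shows that $L=R$ is allowed. We write $\E=\E_{t,\phi}$.

\smallskip

Step 1.~Let $s-\sigma\le L^4$ and $r_j=2^{-j}(s-\sigma)^{1/4}$. If $r_{j+1}^4\le s-\tau\le r_j^4$ and $|y'-y-2lr_j^2|\le r_j^2$, $l\in\mathbb Z$, then $G_{s-\tau}(y-y')\le Cr_j^{-2}e^{-|l|}$. Hence
$$
A_{\sigma,s}(y)\le C\sum_{j\ge0}\sum_{l\in\mathbb Z}r_j^{-2}e^{-|l|}\int_{Q_{r_j}(s-r_j^4,\,y+2lr_j^2)}|b(u)| .
$$
By the Markov property, each integral has conditional expectation at most $2\mu_0r_j^3$ given $\F_\sigma$. So $\E[A_{\sigma,s}(y)\mid\F_\sigma]\le C\mu_0(s-\sigma)^{1/4}$. Now write $A_{\sigma,s}^n=n\int_\sigma^sA_{\tau,s}^{n-1}\,S_{s-\tau}|b(u)_\tau|\,d\tau$ and condition the integrand on $\F_\tau$. By induction,
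\begin{equation}\label{kac}
\E[A_{\sigma,s}(y)^n\mid\F_\sigma]\le n!\,\bigl(C\mu_0(s-\sigma)^{\frac14}\bigr)^n .
\end{equation}
This proves (i).

\smallskip

Step 2.~Fix $(s,y)$ with $0<s-t\le L^4$, and let $r_0:=(s-t)^{1/4}$. For $0<r\le r_0$ put
$$
Y_r:=S_{r^4}u_{s-r^4}(y),\qquad\mathcal G_r:=\F_{s-r^4},\qquad\varsigma(r):=\int_0^{r^4}\|G^D_\tau\|_{L^2(D)}^2\,d\tau .
$$
In particular, $Y_{r_0}=S_{s-t}\phi(y)$. For $r'<r$ the equation gives
\begin{equation}\label{increment}
Y_{r'}=Y_r+\xi+\Delta,\qquad|\Delta|\le A_{s-r^4,s}(y),
\end{equation}
where $\xi$ is independent of $\mathcal G_r$ and has density $\Gamma_{\varsigma(r)-\varsigma(r')}$. By \eqref{variance}, $\varsigma(r)-\varsigma(r')$ is comparable to $r^2-r'^2$.

There is $C_0=C_0(d)\ge1$ such that
$$
\E\,k_{r'}(a-\xi)\le C_0k_r(a)\qquad\text{for all $r'<r$ and $a\in\R^d$}.
$$
Indeed, if $r'\le r/2$, the density of $\xi$ is at most $Ck_r$, and $k_{r'}\star k_r\le2k_r$. If $r'>r/2$, then $k_{r'}(a-\xi)\le2^d(1+|\xi|/r)^{d+1}k_r(a)$.

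Fix $\Lambda\ge2$ with $\Lambda^{\theta-1}\ge2C_0$, and let $r/\Lambda\le r'<r$. By \eqref{poisson},
$$
k_{r'}(v-Y_{r'})\le k_{r'}(v-Y_r-\xi)+\Lambda^dk_r(v-Y_r)\Bigl(1+\frac{|\xi|}r\Bigr)^{d+1}\Bigl[\Bigl(1+\frac{\Lambda|\Delta|}r\Bigr)^{d+1}-1\Bigr].
$$
The Cauchy-Schwarz inequality and \eqref{kac} now yield
$$
\E[k_{r'}(v-Y_{r'})\mid\mathcal G_r]\le(C_0+C_\Lambda\mu_0)\,k_r(v-Y_r).
$$
Choose $\mu_0$ with $C_\Lambda\mu_0\le C_0$, so that the factor is at most $\Lambda^{\theta-1}$. Any $r<r_0$ is reached from $r_0$ in $\lceil\log_\Lambda(r_0/r)\rceil$ such steps. Hence
\begin{equation}\label{loss}
\E\,k_r(v-Y_r)\le C(r_0/r)^{\theta-1}k_{r_0}(v-Y_{r_0}),
\end{equation}
which is (ii).

\smallskip

Step 3.~Keep $(s,y)$ fixed. Let now $r_j:=\Lambda^{-j}r_0$, and let $\xi_j,\Delta_j$ be the terms in \eqref{increment} for $r=r_j$, $r'=r_{j+1}$. For bounded continuous $f\ge0$ on $\R^d$ put $I_j:=\E(\Gamma_{\varsigma(r_j)}\star f)(Y_{r_j})$. Then
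$$
I_0\le C(k_{r_0}\star f^\theta)(Y_{r_0})^{\frac1\theta},\qquad I_j=\E(\Gamma_{\varsigma(r_{j+1})}\star f)(Y_{r_j}+\xi_j),\qquad I_j\to\E f(u(s,y)).
$$
Since $|\nabla\Gamma_{\varsigma(r_{j+1})}|\le Cr_j^{-1}k_{r_j}$, the mean value theorem and \eqref{poisson} give
$$
|I_{j+1}-I_j|\le C\,\E\Bigl[\frac{|\Delta_j|}{r_j}\,\Xi_j\,(k_{r_j}\star f)(Y_{r_j})\Bigr],\qquad\Xi_j:=\Bigl(1+\frac{|\xi_j|+|\Delta_j|}{r_j}\Bigr)^{d+1}.
$$
Apply H\"older's inequality with respect to the measure $r_j^{-1}|\Delta_j|\,d\PP$. We have $(k_{r_j}\star f)^\theta\le k_{r_j}\star f^\theta$, and $\E[r_j^{-1}|\Delta_j|\Xi_j^\theta\mid\mathcal G_{r_j}]\le C$ by \eqref{kac}. Using \eqref{loss}, we obtain
$$
|I_{j+1}-I_j|\le C\Bigl(\frac{\E|\Delta_j|}{r_j}\Bigr)^{\frac1{\theta'}}\Bigl(\Lambda^{j(\theta-1)}(k_{r_0}\star f^\theta)(Y_{r_0})\Bigr)^{\frac1\theta}.
$$
As $(\theta-1)/\theta=1/\theta'$, summation gives
\begin{equation}\label{onepoint}
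\E f(u(s,y))\le CJ(s,y)\,(k_{r_0}\star f^\theta)(Y_{r_0})^{\frac1\theta},\qquad J(s,y):=1+\sum_{j\ge0}\Bigl(\Lambda^j\frac{\E|\Delta_j|}{r_j}\Bigr)^{\frac1{\theta'}}.
\end{equation}
Here $J<\infty$, because $|\Delta_j|\le r_j^4\|b\|_\infty$. By approximation, \eqref{onepoint} holds for all Borel $f\ge0$.

\smallskip

Step 4.~Let $r\le L$, and regard $r_j$ and $\Delta_j$ as functions of $(s,y)\in Q_r(t,x)$. We claim that
\begin{equation}\label{gain}
\fint_{Q_r(t,x)}\frac{\E|\Delta_j|}{r_j}\,ds\,dy\le C\Lambda^{-3j}.
\end{equation}
For $j=0$ this follows from \eqref{kac}. Let $j\ge1$, and take $t=0$ to simplify the notation. With $I:=\,]x-r^2,x+r^2]$ and $0<s-\tau\le r^4$,
$$
\E\int_IS_{s-\tau}|b(u)_\tau|\,dy\le Ca(\tau),\qquad a(\tau):=\sum_{l\in\mathbb Z}e^{-|l|}\,\E\int_{I+2lr^2}|b(u)_\tau|\,dy,
$$
and $\int_0^{r^4}a(\tau)d\tau\le C\mu_0r^3$. A given time $\tau$ contributes to $A_{s-r_j^4,s}$ only if $(1-\Lambda^{-4j})s\le\tau\le s$. Such $s$ fill an interval of length at most $2\Lambda^{-4j}\tau$, on which $r_j^{-1}\le\Lambda^j\tau^{-1/4}$. Therefore
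$$
\int_{Q_r(0,x)}\frac{\E|\Delta_j|}{r_j}\,ds\,dy\le C\Lambda^{-3j}\int_0^{r^4}\tau^{\frac34}a(\tau)\,d\tau\le C\Lambda^{-3j}r^6,
$$
which is \eqref{gain}. By Minkowski's inequality, $\fint_{Q_r(t,x)}J^{\theta'}\le C$. To get (iii), apply \eqref{onepoint} to $f(s,y,\cdot)$, average over $Q_r(t,x)$ and use H\"older's inequality.

\smallskip

Step 5.~Take $f=|b|$ in (iii). Since $\theta\le q$, Jensen's inequality and Lemma \ref{slab_lem} show that, for $L\le R$,
$$
\mu(L)\le\mu_0\quad\Longrightarrow\quad\mu(L)\le C_1\|b\|_{q,R}.
$$
A box $Q_r$ is the disjoint union of $64$ boxes $Q_{r/2}$, so $\mu(2L)\le8\mu(L)$ by the Markov property. Choose $\delta_0$ with $8C_1\delta_0\le\mu_0$. Then $\mu(R_j)\le\mu_0$ implies $\mu(R_{j-1})\le\mu_0$. For large $j$ we have $\mu(R_j)\le R_j^3\|b\|_\infty\le\mu_0$. Hence $\mu(R)\le\mu_0$.
\end{proof}

For a critical drift, $\beta_r$ need not decay as $r\downarrow0$, so the potential in the next proposition has no useful pointwise bound. It is nevertheless small in $\mathcal M_\gamma$.

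\begin{proposition}[Adams-type inequality]\label{prop2}
Let $b$ be as in Proposition \ref{prop1}, and let $0<\gamma\le\frac1p$. Then
$$
\mathcal P:=\sum_{j\ge1}R_j^{-\gamma}\beta_{R_j}^{1/2}\qquad\text{satisfies}\qquad\|\mathcal P\|_{\mathcal M_\gamma}\le C_\gamma\|b\|_{q,R}^{1/2}.
$$
\end{proposition}

\begin{proof}
Put $\delta:=\|b\|_{q,R}$. Fix $t,x,\phi,\zeta$ and $L\le R_1$. Let first $r<L$. For $(s,y)\in Q_L(t,x)$ we have $Q_r(s,y)\subset Q_{2L}(t,x)$. Apply Proposition \ref{prop1}(ii) at a point $(\tau,y')\in Q_r(s,y)$, with $\sigma=s$ and with $v$ translated by the deterministic vector $S_{\tau-s}\zeta_s(y')$. Using $\theta-1\le1$ and the last inequality in \eqref{poisson}, we get
$$
\E_{t,\phi}\,\beta_r(s,y,u_s+\zeta_s)^q\le Cr^{3q}\fint_{Q_r(s,y)}\frac L{(\tau-s)^{1/4}}\,[|b|^q]_{(\tau-t)^{1/4}}(\tau,y')\,d\tau\,dy' .
$$
Average over $(s,y)\in Q_L(t,x)$. For fixed $(\tau,y')$, the integral of $(\tau-s)^{-1/4}$ over the set $\{(s,y):(\tau,y')\in Q_r(s,y)\}$ is at most $\frac43r^{-1}|Q_r|$. So Fubini's theorem and Lemma \ref{slab_lem} give
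$$
\E_{t,\phi}\fint_{Q_L(t,x)}\beta_r(s,y,u_s+\zeta_s)^q\le Cr^{3q}\,\frac Lr\fint_{Q_{2L}(t,x)}[|b|^q]_{(\tau-t)^{1/4}}\le C\delta^q\Bigl(\frac rL\Bigr)^{3q-1}.
$$
Since $3q-1>2$, $p/2>q$ and $\beta_r\le C\delta$, it follows that
$$
M_L(\beta_r^{1/2})\le C\delta^{\frac12}(r/L)^{\frac2p},\qquad r<L .
$$
For $L\le r\le R$ we only use $M_L(\beta_r^{1/2})\le C\delta^{1/2}$. As $0<\gamma<2/p$,
$$
M_L\mathcal P\le C\delta^{\frac12}\Bigl(\sum_{R_j\ge L}R_j^{-\gamma}+\sum_{R_j<L}R_j^{-\gamma}(R_j/L)^{\frac2p}\Bigr)\le C_\gamma\delta^{\frac12}L^{-\gamma}.\qedhere
$$
\end{proof}

\section{Localization of the Duhamel formula}\label{loc_sect}

In this section $b$ is smooth. We use three elementary properties of \eqref{adjoint}.
\begin{enumerate}[label=(\alph*)]
\item By Picard iteration, $|\Phi[\mathsf B]|\le C'\rho$ and $\Phi[\mathsf B]$ is H\"older continuous, with constants depending only on $h$, $T$, $\|\mathsf B\|_\infty$. In particular, $V/\rho$ is bounded, and $V=0$ for $t\ge T$.
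\item If $\mathsf B_n\to\mathsf B$ boundedly and locally in measure, then $\Phi[\mathsf B_n]\to\Phi[\mathsf B]$ locally uniformly. This follows from (a), the Arzel\`a-Ascoli theorem and uniqueness for \eqref{adjoint}.
\item If $f\in L^1([t,T],\X)$ and $z$ is the mild solution of $\partial_sz=\partial_y^2z+\mathsf Bz+f$, $z_t=0$, then $\int_t^T\!\int_Dh\cdot z=\int_t^T\!\int_D\Phi[\mathsf B]\cdot f$, by Fubini's theorem.
\end{enumerate}

The next lemma is the Alekseev-Gr\"obner form of the Duhamel formula.

\begin{lemma}\label{duhamel_lem}
Let $W$ be an $\F_s$-white noise, and let $f$ be progressively measurable with $\E\int_t^T\|f_s\|_\X\,ds<\infty$. Let $w$ solve $\partial_sw=\partial_y^2w+b(w)+f+\dot W$ on $[t,T]$, with an $\F_t$-measurable $w_t\in\X$. Then
$$
\E[e_t(w)\mid\F_t]-U(t,w_t)=\E\biggl[\int_t^T\!\!\int_De_{t,s}(w)\,f(s,y)\cdot V(s,y,w_s)\,dy\,ds\Bigm|\F_t\biggr].
$$
\end{lemma}

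\begin{proof}
Let $w^\sigma$ solve the same equation with forcing $f\one_{[t,\sigma]}$, and put $H(\sigma):=\int_t^T\!\int_Dh\cdot w^\sigma$. For $\sigma<\sigma'$, the difference $z=w^{\sigma'}-w^\sigma$ solves the equation in (c) with forcing $f\one_{]\sigma,\sigma']}$ and matrix $\mathsf B_{\sigma,\sigma'}=\int_0^1\nabla_vb(w^\sigma+\vartheta z)\,d\vartheta$. Hence
$$
H(\sigma')-H(\sigma)=\int_\sigma^{\sigma'}\!\!\int_D\Phi[\mathsf B_{\sigma,\sigma'}]\cdot f ,
$$
and $H$ is absolutely continuous by (a). As $\sigma'\downarrow\sigma$, Gronwall's lemma gives $z\to0$ in $C([t,T],\X)$. So $\mathsf B_{\sigma,\sigma'}\to\nabla_vb(w^\sigma)$ locally in measure. By (a) and (b), at every Lebesgue point of $\sigma\mapsto f_\sigma\in\X$ the right derivative of $H$ equals $\int_D\Phi[\nabla_vb(w^\sigma)]_\sigma\cdot f_\sigma$. Since $e_t(w^\sigma)=e^{\ii H(\sigma)}$, and $w^\sigma=w$ up to time $\sigma$,
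$$
e_t(w)-e_t(w^t)=\int_t^T\!\!\int_De_{t,\sigma}(w)\,f(\sigma,y)\cdot\ii\,e_\sigma(w^\sigma)\,\Phi[\nabla_vb(w^\sigma)](\sigma,y)\,dy\,d\sigma .
$$
After time $\sigma$, the process $w^\sigma$ solves the unforced equation from $w_\sigma$, with a noise independent of $\F_\sigma$. It remains to condition the integrand on $\F_\sigma$, and $e_t(w^t)$ on $\F_t$.
\end{proof}

\begin{proposition}[Potential estimate]\label{prop3}
Let $b$ be smooth and $\|b\|_{q,R}\le\delta_0$, $R\le1$. Then, for all $t,x,\phi$,
$$
|V(t,x,\phi)|\le C\,\E_{t,\phi}\fint_{Q_{R_1}(t,x)}|V(s,y,u_s)|+C\sup_{Q_{R_1}(t,x)}|h|+C\sum_{j\ge1}\bigl(\beta_{R_j}^{1/2}\,M_{R_j}V\bigr)(t,x,\phi).
$$
\end{proposition}

\begin{proof}
Fix $t<T$, $x$, $\phi$, and drop them from the notation for $\E$, $Q_r$, $\beta_r$, $M_r$, $U$.

\smallskip

Step 1.~Fix $\chi\in C_c^\infty(]-1,1[^2)$ equal to $1$ near the origin. For $r\le R$ put
$$
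\chi_r(s,y):=\chi\Bigl(\frac{s-t}{r^4},\frac{y-x}{r^2}\Bigr),\quad P(s,y):=\one_{\{s>t\}}G_{s-t}(y-x),\quad g_r:=(\partial_s-\partial_y^2)\bigl((1-\chi_r)P\bigr).
$$
The function $g_r$ is smooth and supported in $\overline{Q_r}$, so it can be regarded as a function on $\R_+\times D$. By scaling, $|g_r|\le Cr^{-6}$. Also, $\int g_r=\int P(t+r^4,y)\,dy=1$. Define
$$
V_r:=\E\int_{Q_r}g_r(s,y)\,e_{t,s}(u)\,V(s,y,u_s)\,ds\,dy .
$$
By the Markov property, $\E[e_{t,s}(u)V(s,y,u_s)]=\ii\,\E[e_t(u)\Phi[\nabla_vb(u)](s,y)]$. This is continuous in $(s,y)$ by (a). Hence $V_r\to V(t,x,\phi)$ as $r\downarrow0$. The first term in the asserted inequality bounds $|V_{R_1}|$. It therefore suffices to prove that
\begin{equation}\label{onestep}
|V_{r/2}-V_r|\le Cr^4\sup_{Q_r}|h|+C\beta_r^{1/2}M_rV,\qquad r\le R .
\end{equation}

Step 2.~Let $\mathbf e\in\R^d$ be a coordinate vector. Put
$$
\psi:=r^3(\chi_r-\chi_{r/2})P\,\mathbf e,\qquad g:=(\partial_s-\partial_y^2)\psi=r^3(g_{r/2}-g_r)\,\mathbf e .
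$$
The bump $\psi$ is smooth, is supported in $\overline{Q_r}$ and vanishes at time $t$. By scaling, $|\partial_s\psi|+|g|\le Cr^{-3}$. Hence
\begin{equation}\label{bump}
|\psi(s,y)|\le C(s-t)^{\frac14}\le Cr\ \text{ on }Q_r,\qquad\|g\|_{L^2}\le C .
\end{equation}
For $0<\varepsilon\le1$, let $u^\varepsilon$ be the solution started at $(t,\phi)$ with the forcing $\varepsilon g$. By the Cameron-Martin theorem, its law is the law of $u$ under $\mathcal E\,d\PP$, where
$$
\mathcal E:=\exp\Bigl(\varepsilon\int g\cdot dW-\frac{\varepsilon^2}2\|g\|_{L^2}^2\Bigr),\qquad\|\mathcal E\|_{L^p(\PP)}\le C,\qquad\|\mathcal E-1\|_{L^{p'}(\PP)}\le C\varepsilon .
$$
We compute $\E\,e_t(u^\varepsilon)$ in two ways.

First apply Lemma \ref{duhamel_lem} with $w=u^\varepsilon$, $f=\varepsilon g$, and change the measure:
$$
\E\,e_t(u^\varepsilon)-U=\varepsilon\,\E\Bigl[\mathcal E\int_{Q_r}e_{t,s}(u)\,g\cdot V(s,y,u_s)\Bigr].
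$$
Replacing $\mathcal E$ by $1$ and using H\"older's inequality, we get
\begin{equation}\label{first}
\bigl|\E\,e_t(u^\varepsilon)-U-\varepsilon r^3\,\mathbf e\cdot(V_{r/2}-V_r)\bigr|\le C\varepsilon^2r^3M_rV .
\end{equation}

Next, $w=u^\varepsilon-\varepsilon\psi$ also starts at $\phi$. It solves the equation with the forcing $f=b(u^\varepsilon)-b(u^\varepsilon-\varepsilon\psi)$, which vanishes outside $Q_r$. By Lemma \ref{duhamel_lem} and the same change of measure,
$$
|\E\,e_t(u^\varepsilon-\varepsilon\psi)-U|\le\E\Bigl[\mathcal E\int_{Q_r}\bigl(|b(u)|+|b(u-\varepsilon\psi)|\bigr)\,|V(s,y,u_s-\varepsilon\psi_s)|\Bigr].
$$
Apply Proposition \ref{prop1}(iii) to $|b|^{q_0}$ and to $|b(s,y,v-\varepsilon\psi(s,y))|^{q_0}$. By \eqref{bump} and \eqref{poisson}, the shift $\varepsilon\psi$ changes $k_{(s-t)^{1/4}}$ at most by a constant factor. Since $\theta q_0=q$,
$$
\Bigl(\E\fint_{Q_r}\bigl(|b(u)|+|b(u-\varepsilon\psi)|\bigr)^{q_0}\Bigr)^{\frac1{q_0}}\le Cr^{-3}\beta_r .
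$$
Now use H\"older's inequality with $\frac1p+\frac1{q_0}+\frac1p=1$, and $|Q_r|=2r^6$. Note also that $|e_t(u^\varepsilon)-e_t(u^\varepsilon-\varepsilon\psi)|\le\varepsilon\int|h||\psi|$. We arrive at
\begin{equation}\label{second}
|\E\,e_t(u^\varepsilon)-U|\le C\varepsilon r^7\sup_{Q_r}|h|+Cr^3\beta_rM_rV .
\end{equation}

Step 3.~Comparing \eqref{first} with \eqref{second} and dividing by $\varepsilon r^3$, we obtain
$$
|V_{r/2}-V_r|\le Cr^4\sup_{Q_r}|h|+C\Bigl(\varepsilon+\frac{\beta_r}\varepsilon\Bigr)M_rV,\qquad0<\varepsilon\le1 .
$$
Since $\beta_r\le C\delta_0$, the infimum of $\varepsilon+\beta_r/\varepsilon$ over these $\varepsilon$ is at most $C\beta_r^{1/2}$. This proves \eqref{onestep}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1_sect}

We use Theorem \ref{thm2}, whose proof in Section \ref{proof2_sect} does not depend on this section. Put $c:=\min\{\delta_0/2,\ \delta_*(d,q,q_0,1/p)\}$.

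\subsection{Preliminaries}
The following lemma needs no assumption on $b$. Its proof uses the method of \cite{FP,DR}.

\begin{lemma}\label{ac_lem}
Let $u$ be a weak solution of \eqref{she} with a Borel drift. Then, for a.e.\ $(s,y)$, the law of $u(s,y)$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\tau_m$ be the first time at which $\int_0^t\|b(u)_s\|_\X\,ds$ reaches $m$, capped at $T$. Put $f:=\one_{[0,\tau_m]}b(u)$ and $\bar u_s:=S_s\phi+\int_0^sS_{s-\tau}f_\tau\,d\tau+Z_s$. Then $\bar u=u$ on $\{\tau_m=T\}$, and $\PP(\tau_m=T)\to1$. So it suffices to treat $\bar u$.

For $r=2^{-j}$ let $\Delta_r(s,y):=\int_{(s-r^2)_+}^sS_{s-\tau}f_\tau(y)\,d\tau$. Then $\int_0^T\!\int_D\E|\Delta_r|\rho\le2e^Tmr^2$. Hence $\sum_rr^{-1}\E|\Delta_r(s,y)|<\infty$ for a.e.\ $(s,y)$. Fix such a point, and let $\nu$ be the law of $\bar u(s,y)$. For $r^2<s$ we have $\bar u(s,y)=Y+\xi+\Delta_r(s,y)$. Here $Y$ is $\F_{s-r^2}$-measurable, and $\xi$ is independent of $Y$ with density $\Gamma_a$, $a\ge r/C$, by \eqref{variance}.

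Let $|\varphi|\le1$ and $\varphi_r:=(\Gamma_{r^2}-\Gamma_{r^2/4})\star\varphi$. Then $|\nabla\varphi_r|\le C/r$, and $|\Gamma_a\star\varphi_r|\le Cr\|\nabla\Gamma_a\|_{L^1}\le Cr^{1/2}$. Applying these two bounds to $\E\varphi_r(\bar u(s,y))$, we get
$$
\|\Gamma_{r^2}\star\nu-\Gamma_{r^2/4}\star\nu\|_{L^1}\le Cr^{-1}\E|\Delta_r(s,y)|+Cr^{\frac12}.
$$
This is summable over $r=2^{-j}$. Thus $\Gamma_{r^2}\star\nu$ converges in $L^1(\R^d)$, and its limit is a density of $\nu$.
\end{proof}

\subsection{Proof of (i)}
Let $b_n$ be any Lipschitz drifts satisfying \eqref{admissible}, and let $u^n$ be the corresponding solutions. Proposition \ref{prop1}(iii), Lemma \ref{slab_lem} and the Markov property give
\begin{equation}\label{ui}
\sup_{n,x}\E\int_0^T\!\!\int_x^{x+1}|b_n(u^n)|^{q_0}<\infty .
\end{equation}
A compact set $\mathcal K\subset\,]0,T]\times D$ is covered by finitely many sets $Q_r(t,x)\cap\{s-t>r^4/2\}$ with $t\ge0$, $r\le R$. On each of them $k_{(s-t)^{1/4}}\le Cr^{-d}$. So the same proposition gives, for Borel $f\ge0$,
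\begin{equation}\label{krylov}
\sup_n\E\int_{\mathcal K}f(u^n)\le C_{\mathcal K}\|f\|_{L^\theta(\mathcal K\times\R^d)} .
\end{equation}

\emph{Tightness.} Put $F^n_s:=\int_0^sS_{s-\tau}b_n(u^n)_\tau\,d\tau$, and fix $m\in\mathbb N$. Proposition \ref{prop1}(i) and Minkowski's inequality give
$$
\|F^n_s(y)-S_{s-\sigma}F^n_\sigma(y)\|_{L^m(\PP)}\le C_{m,R,T}(s-\sigma)^{\frac14},\qquad0\le\sigma\le s\le T,
$$
where intervals longer than $R^4$ are split into pieces. In particular, $F^n_s(y)$ is bounded in $L^m(\PP)$. Let $s\le s'$ and $\ell:=s'-s+|y-y'|^2\le1$. Use the last estimate at both points, with $\sigma=(s-\sqrt\ell)_+$. Either $\sigma=0$ and $F^n_\sigma=0$, or $\|G_{s-\sigma}(y-\cdot)-G_{s'-\sigma}(y'-\cdot)\|_{L^1}\le C\ell^{1/4}$. In both cases
$$
\|F^n_s(y)-F^n_{s'}(y')\|_{L^m(\PP)}\le C_{m,R,T}\,\ell^{\frac18}.
$$
By Kolmogorov's criterion, $\{F^n\}$ is tight in $C([0,T]\times D,\R^d)$.

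\emph{Passage to the limit.} Identify $W$ with a Brownian sheet. By Skorokhod's theorem, along a subsequence, there are copies $(F^n,Z^n,W^n)$ of $(F^n,Z,W)$ that converge a.s.\ and locally uniformly to a triple $(F,Z,W)$. The pair $(Z,W)$ has the original law. Independence of the increments of the noise after time $t$ from the triple up to time $t$ passes to the limit. So $W$ is a white noise for the filtration generated by $(F,W)$.

Put $u:=S_\cdot\phi+F+Z$. The bound \eqref{krylov} passes to $u$, first for continuous compactly supported $f$ and then for Borel $f$. For $a>0$ and a continuous compactly supported field $\bar b$, we obtain
\begin{multline*}
\E\int_{\mathcal K}\one_{\{|u^n|<a,\,|u|<a\}}|b_n(u^n)-b(u)|\le\E\int_{\mathcal K}|\bar b(u^n)-\bar b(u)|\\
+C_{\mathcal K}\|b_n-\bar b\|_{L^\theta(\mathcal K\times B_a(0))}+C_{\mathcal K}\|b-\bar b\|_{L^\theta(\mathcal K\times B_a(0))} .
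\end{multline*}
Let $n\to\infty$, and then let $\bar b\to b$ in $L^\theta(\mathcal K\times B_a(0))$. Since $a$ and $\mathcal K$ are arbitrary, $b_n(u^n)\to b(u)$ in the finite measure $\rho\,dy\,ds\,d\PP$. By \eqref{ui}, the convergence holds in $L^1$ of this measure. Hence $F_s=\int_0^sS_{s-\tau}b(u)_\tau\,d\tau$ in $\X$, and $u$ is a weak solution. Fatou's lemma and \eqref{ui} give \eqref{moment}.

\subsection{Proof of (ii)}
Let $u$ be a weak solution satisfying \eqref{class}. Put
$$
\tau_m:=\inf\Bigl\{t:\int_0^t\!\!\int_D|b(u)|^{q_0}\rho\ge m\Bigr\}\wedge T,\qquad\text{so that }\PP(\tau_m<T)\to0 .
$$
Fix $h$, and let $U_{n,l}$, $V_{n,l}$ correspond to the drift \eqref{b_nl}. Let $w$ be the solution started at $(0,\phi)$ with drift $b_{n,l}$ and forcing
$$
f:=\one_{[0,\tau_m]}\bigl(b(u)-b_{n,l}(u)\bigr).
$$
By pathwise uniqueness for Lipschitz drifts, $w=u$ on $[0,\tau_m]$. Lemma \ref{duhamel_lem} and \eqref{grad2} with $\gamma=1/p$ give, for each $t\le T$,
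\begin{equation}\label{compare}
\E\bigl|\E[e_t(u)\mid\F_t]-U_{n,l}(t,u_t)\bigr|\le4\PP(\tau_m<T)+K(1+n)^{\frac1{3p}}\,\E\int_0^T\!\!\int_D|f|\rho .
\end{equation}
For every $(s,y)$ and a.e.\ $v$, we have $b_{n,l}\to b\one_{\{|b|\le n\}}$ as $l\to\infty$. By Lemma \ref{ac_lem} and bounded convergence,
\begin{equation}\label{trunc}
\limsup_{l\to\infty}\E\int_0^T\!\!\int_D|f|\rho\le\E\int_0^{\tau_m}\!\!\!\int_D|b(u)|\one_{\{|b(u)|>n\}}\rho\le mn^{1-q_0}.
\end{equation}
Now $\frac1{3p}=\frac{q_0-1}{6q_0}<q_0-1$. Letting $l\to\infty$, then $n\to\infty$, and finally $m\to\infty$, we obtain
\begin{equation}\label{identify}
\lim_{n\to\infty}\limsup_{l\to\infty}\E\bigl|\E[e_t(u)\mid\F_t]-U_{n,l}(t,u_t)\bigr|=0 .
\end{equation}

Take $t=0$. The numbers $U_{n,l}(0,\phi)$ do not depend on the solution. Hence $\E\exp(\ii\iint h\cdot u)$ is the same for all solutions satisfying \eqref{class}. As $h$ is arbitrary, they have the same law.

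For general $t$, \eqref{identify} shows that $\E[e_t(u)\mid\F_t]$ is a.s.\ a function of $u_t$. As $h$ varies, the variables $e_t(u)$ form a multiplicative class, closed under conjugation, that generates $\sigma(u_s:s>t)$. The Markov property follows from the monotone class theorem.

Finally, by the proof of (i), the sequence $u^n$ is tight and all its limit points satisfy \eqref{moment}, hence \eqref{class}. So the whole sequence converges in law.

\subsection{Proof of (iii)}
Take $\gamma:=\min\{1/p,\varkappa/4\}$, and decrease $R$ so that $\|b\|_{q,R}\le\delta_*(d,q,q_0,\gamma)$. Since $\|b_{n,l}\|_{q,r}\le\|b\|_{q,r}=O(r^\varkappa)$, the series in \eqref{grad1} is bounded uniformly in $n,l$. So $|V_{n,l}|\le K\rho$.

Let $u$ be any weak solution, and define $\tau_m$ with $1$ in place of $q_0$. Then \eqref{compare} holds without the factor $(1+n)^{1/(3p)}$. The first inequality in \eqref{trunc} still holds, and its right-hand side tends to zero as $n\to\infty$ by dominated convergence. This gives \eqref{identify}, and hence uniqueness in law.

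\subsection{Proof of (iv)}
We combine uniqueness in law with comparison, in the spirit of \cite{GP1,BM}. Let $u^n$ be the solutions with drifts $b_{n,n}$, all driven by the same $W$. Take any two sequences $n_j,n_j'\to\infty$. The Lipschitz drifts $\max\{b_{n_j,n_j},b_{n_j',n_j'}\}$ satisfy \eqref{admissible}. Let $\bar u^j$ be the corresponding solutions.

The difference $\bar u^j-u^{n_j}$ solves a linear heat equation with a bounded potential, a non-negative source and zero initial value. So $\bar u^j\ge u^{n_j}$, and likewise $\bar u^j\ge u^{n'_j}$. Hence, at each point $(t,x)$ with $t>0$,
$$
\E|\arctan u^{n_j}-\arctan u^{n_j'}|\le2\,\E\arctan\bar u^j-\E\arctan u^{n_j}-\E\arctan u^{n'_j}.
$$
By (ii), all three sequences have the same limit in law, so the right-hand side tends to zero. Thus $u^n(t,x)$ converges in probability to a measurable function $\Upsilon_{t,x}(W)$ of the noise up to time $t$. The solution constructed in (i) from $b_n=b_{n,n}$ therefore satisfies $u(t,x)=\Upsilon_{t,x}(W)$ a.s.

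For every weak solution, $\dot W=(\partial_t-\partial_x^2)u-b(u)$ is a fixed measurable function of $u$. So, by (ii), all pairs $(u,W)$ satisfying \eqref{class} have the same joint law. Hence they all satisfy $u(t,x)=\Upsilon_{t,x}(W)$ a.s. \qed

\section{Proof of Theorem \ref{thm2}}\label{proof2_sect}

Let $\delta_*\le\delta_0$. For $\lambda>0$ put
$$
\omega(t,x):=e^{-\lambda t}\rho(x),\qquad\mathcal N:=\|V/\omega\|_{\mathcal M_\gamma}.
$$
Then $\mathcal N<\infty$, by property (a) in Section \ref{loc_sect}. For $(s,y)\in Q_r(t,x)$, $r\le1$, we have $\omega(s,y)\le e^{1-\lambda(s-t)}\omega(t,x)$. Hence, for $r\le R_1$,
$$
M_rV(t,x,\phi)\le C\omega(t,x)\,\mathcal Nr^{-\gamma},
$$
and, by H\"older's inequality,
$$
\E_{t,\phi}\fint_{Q_{R_1}(t,x)}|V(s,y,u_s)|\le C\omega(t,x)\,\mathcal NR_1^{-\gamma}(\lambda R_1^4)^{-\frac1{p'}}.
$$
Since $h$ has compact support, $\sup_{Q_{R_1}(t,x)}|h|\le K_he^{\lambda T}\omega(t,x)$, with $K_h$ depending only on $h$. Proposition \ref{prop3} now gives the pointwise bound
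\begin{equation}\label{pointwise}
\frac{|V|}\omega\le CK_he^{\lambda T}+C\mathcal NR_1^{-\gamma}(\lambda R_1^4)^{-\frac1{p'}}+C\mathcal N\mathcal P .
\end{equation}
Take the $\mathcal M_\gamma$ norm of both sides. Since $\|1\|_{\mathcal M_\gamma}=R_1^\gamma\le1$, Proposition \ref{prop2} yields
$$
\mathcal N\le CK_he^{\lambda T}+\Bigl(C(\lambda R_1^4)^{-\frac1{p'}}+C_\gamma\delta_*^{1/2}\Bigr)\mathcal N .
$$
This is our counterpart of the contraction estimate for the Duhamel series in \cite{KY}. Choose $\delta_*=\delta_*(d,q,q_0,\gamma)$ and $\lambda=\lambda(d,q,q_0,R)$ so that each term in the bracket is at most $\frac14$. Then $\mathcal N\le2CK_he^{\lambda T}$. Since $\omega\le\rho$, this proves (i).

Inserting the bound on $\mathcal N$ in \eqref{pointwise} and using $\beta_r\le C\|b\|_{q,r}$, we get \eqref{grad1}. Finally, put $n:=1+\|b\|_\infty$. Then $\|b\|_{q,r}\le\min\{1,nr^3\}$. Since $0<\gamma<\frac32$,
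$$
\sum_{j\ge1}R_j^{-\gamma}\min\{1,nR_j^3\}^{\frac12}\le C_\gamma n^{\frac\gamma3},
$$
which gives \eqref{grad2}. \qed

\section{Proof of Theorem \ref{thm3}}

System \eqref{strings} is equation \eqref{she} in $\R^{dN}$. Its drift satisfies $|b(v)|\le\kappa\sum_{i\ne j}|v^i-v^j|^{-\alpha}$ for a.e.\ $v$. Let $\alpha q<d$. A ball of radius $r$ in $\R^{dN}$ lies in a product of $N$ balls of radius $r$ in $\R^d$. Integrating first in $v^i$, we find
$$
\sup_z\fint_{B_r(z)}|v^i-v^j|^{-\alpha q}\,dv\le C_{d,N,\alpha,q}\,r^{-\alpha q}.
$$
Hence $\|b\|_{q,r}\le C_{d,N,\alpha,q}\,\kappa\,r^{3-\alpha}$.

In case (i), choose $1<q_0<q<\min\{\frac43,\frac d\alpha\}$ and apply Theorem \ref{thm1}(i),(iii). In case (ii), take $q=\frac54$, $q_0=\frac98$ and apply Theorem \ref{thm1}(i),(ii). \qed

\appendix

\section{Counterexample to weak existence}\label{counter_app}

We justify Example \ref{counter_ex}. The argument combines a maximum principle with a recursion familiar from fractal percolation \cite{CCD}. Let $b$ be given by \eqref{counter_b}, and put $Q_1:=Q_1(0,0)$.

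\begin{lemma}\label{core_lem}
Let $\lambda>0$ and $\kappa\ge144+\lambda/2$. Let $u,z$ be continuous on $\overline{Q_1}$, with $|u|\le1$, $|z|\le\frac16$ and $b(u)\in L^1(Q_1)$. Assume that $w:=u-z$ satisfies $\partial_tw=\partial_x^2w+b(u)+\lambda z$ in the sense of distributions. Then $|u|\le\frac12$ on $[\frac1{16},1]\times[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
On the open set $\{|w|>\frac13\}$ we have $u\ne0$ and $\frac w{|w|}\cdot u\ge|w|-\frac16\ge\frac13|u|$. By convexity of the norm, applied to mollifications of $w$, on this set
\begin{equation}\label{subsol}
(\partial_t-\partial_x^2)|w|\le\frac w{|w|}\cdot\bigl(b(u)+\lambda z\bigr)\le-\frac\kappa3+\frac\lambda6\le-48 .
\end{equation}
Fix $t_0\in[\frac1{16},1]$ and $|x_0|\le\frac12$. On $[0,t_0]\times[-1,1]$ consider the continuous function
$$
|w|-\tfrac13-16\bigl((x-x_0)^2+t_0-t\bigr).
$$
It is negative on the parabolic boundary, since $|w|\le\frac76$. By \eqref{subsol}, it is a subsolution of the heat equation on the set where it is positive. By the maximum principle it is non-positive. So $|w(t_0,x_0)|\le\frac13$, and $|u(t_0,x_0)|\le\frac12$.
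\end{proof}

Step 1.~For a box $Q=Q_r(t,x)\subset Q_1$, let $\dot W^Q(s,y):=r^3\dot W(t+r^4s,x+r^2y)$. This is a white noise on $Q_1$. Let $z^Q$ be the solution on $[0,1]\times\R$ of
$$
\partial_sz=\partial_y^2z-\lambda z+\one_{Q_1}\dot W^Q,\qquad z_0=0 .
$$
Call $Q$ \emph{good} if $|z^Q|\le\frac16$ on $\overline{Q_1}$. This event depends only on the noise in $Q$. Let $z^{\T}$ solve the same equation on $[0,1]\times\T$ with the full noise $\dot W$.

By Plancherel's theorem, both Gaussian fields have variance at most $C\lambda^{-1/2}$ for $\lambda\ge1$. Their increments have variance at most $C(|s-s'|^{1/2}+|y-y'|)$, uniformly in $\lambda$. By Kolmogorov's criterion, they tend to zero locally uniformly in probability as $\lambda\to\infty$. Fix $\lambda=\lambda(d)$ such that
$$
\PP(Q\text{ is not good})\le\tfrac1{2000},\qquad\PP\bigl(\sup|z^{\T}|>\tfrac16\bigr)\le\tfrac1{2000},
$$
and put $\kappa_0:=144+\lambda/2$. Suppose that $\kappa\ge\kappa_0$, and that $u$ is a weak solution on $[0,1]$ with $\phi=0$.

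\smallskip

Step 2.~On the event $\{\sup|z^{\T}|\le\frac16\}$ we have $|u|\le1$ on $[0,1]\times\T$. Indeed, up to the first time when $\max_x|u|=1$, the function $w=u-z^{\T}$ satisfies \eqref{subsol} on $\{|w|>\frac13\}$, and $w_0=0$. By the maximum principle on $\T$, $|w|\le\frac13$ and $|u|\le\frac12$ up to that time. So it never comes.

\smallskip

Step 3.~Divide $Q=Q_r(t,x)$ into $64$ boxes $Q_{r/2}$. Exactly $30$ of them lie in
$$
[t+r^4/16,\,t+r^4]\times[x-r^2/2,\,x+r^2/2].
$$
Call these the children of $Q$. The drift \eqref{counter_b} is invariant under \eqref{scaling} on the unit ball. So Lemma \ref{core_lem}, applied to $r^{-1}u(t+r^4s,x+r^2y)$ and $z^Q$, gives:
\begin{equation}\label{inherit}
\text{if $Q$ is good and $|u|\le r$ on $Q$, then $|u|\le r/2$ on all children of $Q$.}
\end{equation}

Call every box $0$-alive. Call a box $n$-alive if it is good and at least $29$ of its children are $(n-1)$-alive. These events decrease in $n$ and depend only on the noise in the box. In particular, they are independent for different children. The probability $\pi_n$ that a box is not $n$-alive is the same for all boxes, and
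$$
\pi_0=0,\qquad\pi_n\le\frac1{2000}+\binom{30}2\pi_{n-1}^2 .
$$
By induction, $\pi_n\le\frac1{1000}$ for all $n$.

\smallskip

Step 4.~By Steps 2 and 3, with positive probability $|u|\le1$ on $Q_1$ and $Q_1$ is $n$-alive for all $n$. On this event, \eqref{inherit} shows that $|u|\le2^{-n}$ on $29^n$ disjoint boxes, each of area $2\cdot64^{-n}$. By Lemma \ref{ac_lem}, a.s.\ $u\ne0$ almost everywhere. Therefore, with positive probability,
$$
\int_{Q_1}|b(u)|\ge29^n\cdot2\cdot64^{-n}\cdot\kappa\,8^n=2\kappa\Bigl(\frac{29}8\Bigr)^n\quad\text{for all }n .
$$
This contradicts the definition of a weak solution. \qed

\end{document}
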